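\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{graphicx}
\usepackage{geometry}
\usepackage{hyperref}

\title{Algebraic Cobordism and Common Degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Zero}{Z}

\newcommand{\naive}{\mathrm{naive}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IG}{\mathbb{G}}
\newcommand{\IL}{\mathbb{L}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\Nprop}{\widehat{\mathcal{N}}}
\newcommand{\Nqp}{\mathcal{N}^{\mathrm{qp}}}
\newcommand{\degto}{\rightsquigarrow}
\newcommand{\degfrom}{\mathrel{\reflectbox{$\rightsquigarrow$}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
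\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
  We prove that the algebraic bordism group of a separated scheme of finite
  type in characteristic zero is the set of quasi-smooth derived schemes
  proper over it, two of them being identified when they have a common
  isotrivial degeneration. This removes the imposed formal group law, the
  normal crossing relations, the group completion and quasi-projectivity from
  the algebraic Spivak theorem of Lowrey and Sch\"urg. In every
  characteristic we show that the homotopy fibre relation alone defines
  derived algebraic bordism, and that two projective cycles with the same
  class are joined by four projective families over $\IP^1$. The number four
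  is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Quillen's description of the complex cobordism of a manifold $X$
\cite{quillen} is very economical. Each class is the class of one proper
complex oriented map to $X$, and each equality of classes is witnessed by one
family over the real line. No free abelian group has to be formed, the
relation is transitive as it stands, and the formal group law is a theorem.

The algebraic counterparts have needed more. Levine and Morel \cite{lm} build
the formal group law into the definition of algebraic bordism $\Omega_*$, and
Levine and Pandharipande \cite{lp} replace it by the double point relation.
Lowrey and Sch\"urg \cite{ls}, motivated by a theorem of Spivak \cite{spivak},
admit quasi-smooth derived schemes as generators. Identifying the homotopy
fibres at $0$ and $\infty$ of projective families over $\IP^1$, they obtain a
group $d\Omega^{\naive}_*(X)$. They report that they were unable to find a
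formal group law for this theory. They therefore tensor it with the Lazard ring
$\IL$ and impose two further sets of relations, the formal group law and a
formula for the class of a strict normal crossing divisor. The result is
derived algebraic bordism $d\Omega_*(X)$. Their main theorem
\cite[Theorem 5.12]{ls} states that
\begin{equation}
  \label{eq:LS}
  \Omega_*(X) \longrightarrow d\Omega_*(X), \qquad [Y\to X]\longmapsto [Y\to X],
\end{equation}
is an isomorphism for quasi-projective $X$ over a field of characteristic zero.
Some gaps in the proof were filled by Annala in the appendices of
\cite{annalaPre}.

The presentation has been simplified since. Annala and Yokura \cite{ay}
introduced precobordism, which is defined by a derived double point relation.
Annala \cite{annalaPre, annalaBase} proved that $d\Omega_*$ is the quotient of
precobordism by the normal crossing relations, and extended both theories to
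general bases. The expectation expressed in \cite[Section 1]{annalaPre} is that
these last relations cannot be omitted. On the classical side, Gonz\'alez and
Karu \cite{gk} showed that the smooth generators of $\Omega_*$ need not be
quasi-projective. Over a perfect field of characteristic $p$, Annala
\cite{annalaSpivak} proved that smooth varieties generate
$d\Omega_*(X)[1/p]$, and a proof that the cobordism ring of any field is $\IL$
is sketched in \cite{buchanan}.

The purpose of this paper is to show that none of the additional relations is
needed, and to determine how close algebraic geometry comes to Quillen's
description. By a \emph{cycle} on $X$ we mean a proper morphism $Y\to X$ from a
quasi-smooth derived scheme. A \emph{bordism} is a cycle on $X\times\IP^1$. We
say that $Y$ \emph{degenerates} to $Z$, and write $Y\degto Z$, if some bordism
is the constant family with fibre $Y$ over $\IP^1\setminus 0$ and has fibre $Z$
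over $0$. Our main result is the following.

\medskip
\noindent {\bf Theorem \ref{thm:main}}\quad
{\sl Let $X$ be a separated derived scheme of finite type over a field of
characteristic zero. Having a common degeneration is an equivalence relation on
the cycles on $X$, and $[Y\to X]\mapsto[Y\to X]$ defines an isomorphism
\[
  \Omega_n(X)\overset{\sim}{\longrightarrow}
  \frac{\{\text{cycles of virtual dimension $n$ on $X$}\}}
       {\text{common degeneration}},
\]
where the addition on the right is disjoint union.}
\medskip

For instance, two smooth projective varieties of the same dimension have the
same Chern numbers if and only if they degenerate to one and the same proper
quasi-smooth derived scheme. If we keep the projective generators of \cite{ls},
we can dispense with the assumption on the characteristic.

\medskip
\noindent {\bf Theorems \ref{thm:naive} and \ref{thm:four}}\quad
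{\sl Let $X$ be a quasi-projective derived scheme over any field. Then
\[
  d\Omega^{\naive}_*(X)\longrightarrow d\Omega_*(X)
\]
is an isomorphism. Every element of $d\Omega_n(X)$ is the class of a single
projective cycle. Two projective cycles $Y$ and $Y'$ of virtual dimension $n$
have the same class if and only if there are projective degenerations
\[
  Y\degto Z\degfrom Y''\degto Z'\degfrom Y'.
\]}

The same holds for Annala's bivariant theory over a general base, so that
precobordism equals cobordism. Both bounds are optimal. A smooth plane cubic has
class zero, but it cannot be joined to the empty scheme by one bordism, nor by
three projective ones (Proposition \ref{prop:sharp}). In positive
characteristic we do not compare $d\Omega_*$ with the theory generated by
smooth schemes, nor with the theory generated by all proper cycles.

Most of the constructions exploit one freedom that derived geometry provides.
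Given a line bundle on a bordism, we may cut the two ends by sections which do
not extend to the total space, since both can be moved to the zero section.
Applied to explicit families of rational curves and surfaces over $\IZ$, this
produces additive inverses and the double point relation. The common
degeneration is likewise the zero locus of a zero section.

The paper is organized as follows. In Section \ref{sect:naive} we set up naive
bordism and construct inverses. In Section \ref{sect:relations} we derive the
double point and normal crossing relations. In Section \ref{sect:degen} we
shorten chains of bordisms and prove the lower bounds. The shortening produces
derived schemes which embed in no smooth scheme. In Section \ref{sect:Spivak}
we extend the isomorphism \eqref{eq:LS} to such generators, building on an idea
of Zhao \cite{zhao}, and prove the main theorem.

\subsection*{Notation}
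Derived schemes are modelled on simplicial commutative rings. They are assumed
to be separated, of finite Krull dimension and Noetherian, meaning that the
truncation $t_0(X)$ is Noetherian and the sheaves $\pi_i\sO_X$ are coherent. All
fibre products are derived, and so is the zero locus $\Zero(s)$ of a section $s$
of a vector bundle. A \emph{virtual Cartier divisor} is the zero locus of a
section of a line bundle, and $\Zero(s_1)+\Zero(s_2)=\Zero(s_1\otimes s_2)$. A
morphism is \emph{projective} if it is proper and has a relatively ample line
bundle. Projective bundles parametrize lines.

A morphism of finite type is \emph{quasi-smooth} if its cotangent complex has
Tor-amplitude $\leq 1$. This can be tested on residue fields. It is equivalent
to the source being locally the zero locus of finitely many functions on a
derived scheme smooth over the target \cite{kr, annalaBase}. Every $S$-morphism
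from a quasi-smooth to a smooth derived $S$-scheme is quasi-smooth. A flat local
complete intersection morphism is called \emph{syntomic}. We omit push-forwards
from formulas when the morphism is clear.

\section{Naive derived bordism}
\label{sect:naive}

In this section we define naive bordism as a monoid and show that it is a group.
Until the end of Section \ref{sect:degen} the base $S$ is an arbitrary derived
scheme, and $X$ is of finite type over $S$.

\begin{defn}
  A \emph{cycle} of dimension $n$ on $X$ is a proper morphism $Y\to X$, taken up
  to equivalence, such that $Y\to S$ is quasi-smooth of pure virtual dimension
  $n$. We allow $Y=\emptyset$. A \emph{bordism} from $Y$ to $Y'$ is a cycle $W$
  of dimension $n+1$ on $X\times\IP^1$ with fibres $W_0\simeq Y$ and
  $W_\infty\simeq Y'$ over $X$. A \emph{chain} is a finite sequence of bordisms,
  each starting where the previous one ends.

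  A cycle or bordism is \emph{projective} if its morphism to $X$, respectively
  $X\times\IP^1$, is projective. It is \emph{polarized} if a relatively ample
  line bundle has been chosen. In a \emph{polarized chain} the polarizations of
  consecutive bordisms are required to agree on their common fibre.
\end{defn}

\begin{defn}
  Let $\Nprop_n(X/S)$ be the set of cycles of dimension $n$ modulo chains of
  bordisms. Let $\sN_n(X/S)$ be the set of projective cycles of dimension $n$
  modulo chains of projective bordisms.
\end{defn}

Both are commutative monoids under disjoint union. We drop $S$ from the notation
when it is the spectrum of a field. For a constant family the next lemma is in
\cite[Section 3]{ls}.

\begin{lem}
  \label{lem:cut}
  Let $W$ be a bordism and $\Lambda$ a line bundle on $W$. Let $s_0$ and
  $s_\infty$ be any sections of $\Lambda|_{W_0}$ and $\Lambda|_{W_\infty}$. Then
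  $\Zero(s_0)$ and $\Zero(s_\infty)$ are joined by a chain. A polarization of
  $W$ pulls back to a polarization of this chain.
\end{lem}
\begin{proof}
  If $s$ and $s'$ are sections of a line bundle $L$ on a cycle $Y$, the section
  $t_0s+t_1s'$ of $L\boxtimes\sO(1)$ on $Y\times\IP^1$ cuts out a bordism
  between $\Zero(s)$ and $\Zero(s')$. We may thus replace $s_0$ and $s_\infty$
  by zero. The resulting cycles are the two fibres of the zero locus of the zero
  section of $\Lambda$.
\end{proof}

\begin{prop}
  \label{prop:inverse}
  For every cycle $Y$ there is a cycle $Y^-$ and a chain from $Y\sqcup Y^-$ to
  $\emptyset$. A polarization of $Y$ extends to a polarization of $Y^-$ and of
  the chain. In particular $\sN_n(X/S)$ and $\Nprop_n(X/S)$ are groups.
\end{prop}
\begin{proof}
  Taking products with $Y$, it suffices to treat $Y=X=S=\Spec\IZ$. Let $W$ be
  the blow-up of $\IP^1\times\IP^1$ in $(0,0)$, with the second projection and
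  any polarization. Then $W_0=E\cup E'$, where $E$ is the exceptional curve and
  $E'\cong\IP^1$ meets it at $0\in E'$. The line bundle $\Lambda=\sO(2E)$ has
  degree two on $E'$. Choose a section on $E'$ with simple zeros at $0$ and
  $\infty$, and extend it by zero over $E$ to a section $s_0$ on $W_0$. Then
  $\Zero(s_0)$ is the disjoint union of $\Spec\IZ$ and a cycle supported on $E$.
  On $W_\infty$ the bundle $\Lambda$ has a nowhere vanishing section
  $s_\infty$. Now apply Lemma \ref{lem:cut}.
\end{proof}

\begin{rem}
  Let $X$ be quasi-projective over a field. The group $d\Omega^{\naive}_n(X)$ of
  \cite{ls}, with disjoint union understood as the sum, is by definition the
  group completion of $\sN_n(X)$. Hence $d\Omega^{\naive}_*(X)=\sN_*(X)$.
\end{rem}

The usual operations are defined on cycles and carry bordisms to bordisms.
Composition gives push-forward in $\sN_*$ along projective morphisms, and in
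$\Nprop_*$ along proper ones. Base change gives pull-back along quasi-smooth
morphisms. If $Y$ is quasi-smooth over $S$, we write $1_Y\in\sN_*(Y/S)$ for the
class of the identity. The fibre product makes $\sN^*(X):=\sN_{-*}(X/X)$ a
commutative ring, contravariant for all morphisms. It also gives an action
$\cap$ of this ring on $\sN_*(X/S)$, which satisfies the projection formula. By
Lemma \ref{lem:cut} the class
\[
  c_1(L):=[\Zero(s)\to X]\in\sN^1(X)
\]
is independent of the section $s$ of the line bundle $L$.

\section{The double point and normal crossing relations}
\label{sect:relations}

We now compute the naive class of a sum of two virtual Cartier divisors. The
computation takes place on the union of the coordinate axes in the plane,
equivariantly for the torus, and is then transported by base change.

\subsection{Decomposing a divisor}

Let $T=\IG_m^2$ act on $\IA^2=\Spec\IZ[x_1,x_2]$ by scaling the coordinates. Put
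$V=\{x_1x_2=0\}$ and $V_i=\{x_i=0\}$, and let $o$ be the origin.

\begin{defn}
  Let $D$ be quasi-smooth over $S$. A \emph{decomposition} of $D$ is a morphism
  $D\to[V/T]$ such that the preimages $D_i$ of $[V_i/T]$ are quasi-smooth over
  $S$. We write $D_{12}$ for the preimage of $[o/T]$, and $L_i$ for the line
  bundle on $D$ of which $x_i$ is a section.
\end{defn}

This notion is taken from \cite{annalaBase}; see also
\cite[Section 2.3]{annalaSpivak}.

\begin{exmp}
  Two virtual Cartier divisors $D_1$ and $D_2$ on a quasi-smooth $W$ define a
  morphism $W\to[\IA^2/T]$. Its base change to $[V/T]$ is a decomposition of
  $D_1+D_2$.
\end{exmp}

Fix $D$ with a decomposition. By a \emph{model} we mean a classical $T$-scheme
$U$, syntomic over $\IZ$, with an equivariant proper morphism $U\to V$ that
admits a $T$-linearized relatively ample line bundle. We put
\[
  D[U]=D\times_{[V/T]}[U/T].
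\]

\begin{lem}
  \label{lem:transfer}
  Let $U$ be a model. Then $D[U]$ is projective over $D$ and quasi-smooth over
  $S$, and so has a class $\langle U\rangle\in\sN_*(D/S)$. Assume that
  $U\to\IP^1$ is a $T$-invariant syntomic morphism.
  \begin{enumerate}[(a)]
    \item We have $\langle U_0\rangle=\langle U_\infty\rangle$.
    \item Let $\Lambda$ be a linearized line bundle on $U$. For $t=0,\infty$ let
      $H_t\subset U_t$ be an effective Cartier divisor, flat over $\IZ$, cut out
      by an invariant section of $\Lambda|_{U_t}$. Then
      $\langle H_0\rangle=\langle H_\infty\rangle$.
  \end{enumerate}
\end{lem}
\begin{proof}
  The linearized ample bundle makes $D[U]\to D$ projective. Quasi-smoothness is
  local, so we may trivialize $L_1$ and $L_2$ and obtain a morphism
  $D\to V\times S$. Its base changes $D_i\to V_i\times S$ are quasi-smooth,
  because $V_i$ is smooth. Every point of $D$ lies on $D_1$ or $D_2$, so
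  $D\to V\times S$ is quasi-smooth. Hence so are the morphisms
  $D[U]\to U\times S\to S$. Given $U\to\IP^1$, we obtain a projective bordism
  $D[U]$ from $D[U_0]$ to $D[U_\infty]$. This proves (a), and (b) follows from
  Lemma \ref{lem:cut}.
\end{proof}

Let $\bar V$ and $\bar V_i$ be the closures of $V$ and $V_i$ in $\IP^2$. We regard
them as models by the \emph{constant} map to $o$. In the next lemma $(A,B)$ is
one of the pairs $(V_1,V_2)$ and $(V_2,\bar V_1)$. We write $\bar A$ for the
closure of $A$ and $o'$ for its point at infinity. The symbol $\vee$ denotes the
union of two curves glued transversally at their origins.

\begin{lem}
  \label{lem:exchange}
  We have
  $\langle A\vee B\rangle+\langle\bar A\rangle
   =\langle A\rangle+\langle\bar A\vee B\rangle$.
\end{lem}
\begin{proof}
  Let $R'=A\cup\bar A$ be obtained by gluing $o\in A$ to $o'\in\bar A$. Let
  $R=A\cup\bar A\cup B$ be obtained by further gluing $o\in B$ to
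  $o\in\bar A$. We first show that
  \begin{equation}
    \label{eq:slide}
    \langle R'\rangle=\langle A\rangle,\qquad
    \langle R\rangle=\langle A\vee B\rangle .
  \end{equation}
  Blow up $A\times\IP^1$ in $(o,0)$. If $x$ and $t$ are the coordinates of the
  two factors, the function $x/t$ identifies the exceptional curve equivariantly
  with $\bar A$. The fibres over $t=0$ and $t=\infty$ are therefore $R'$ and $A$.
  The strict transform of $\{o\}\times\IP^1$ is a section through smooth points of
  the fibres, and it meets $\bar A$ in $o$. Gluing $B\times\IP^1$ to this section
  along $\{o\}\times\IP^1$ gives a family of nodal curves with fibres $R$ and
  $A\vee B$. The two families are equivariantly projective over $A$ and $A\vee B$
  respectively, so Lemma \ref{lem:transfer}(a) gives \eqref{eq:slide}.

  It remains to prove
  \begin{equation}
    \label{eq:swap}
    \langle R\rangle+\langle\bar A\rangle
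    =\langle R'\rangle+\langle\bar A\vee B\rangle .
  \end{equation}
  Each side consists of two copies of $\bar A$ with the tails $A$ and $B$
  attached. We have to move $B$ from one copy to the other.

  Let $T$ act on $\bar A\times\IP^1_z\times\IP^1_t$ through the first factor. Let
  $M$ be the blow-up of this scheme along the two disjoint invariant sections
  \[
    t\longmapsto(o',0,t),\qquad t\longmapsto(o,t,t)
  \]
  of the last projection, with exceptional divisors $E_A$ and $E_B$ respectively.
  Then $M$, $E_A$ and $E_B$ are smooth over $\IP^1_t$. Put
  \[
    U=(M\times o\times o)\cup(E_A\times A\times o)\cup(E_B\times o\times B)
    \subset M\times A\times B .
  \]
  Away from $E_B$, this is the hypersurface in $M\times A$ with local equation
  $ex=0$, where $e$ is an equation of $E_A$. The description away from $E_A$ is
  analogous. So $U\to\IP^1_t$ is syntomic. Since $U$ is closed in
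  $M\times(A\vee B)$ and $M$ is equivariantly projective, $U$ is a model.

  Let $\Lambda$ be the pull-back to $U$ of the line bundle
  $\sO_{\IP^1_z}(2)(-E_A-E_B)$ on $M$. For $t=0$ and $t=\infty$, both blown-up
  points lie on the smooth curve $\bar A\times\{0,\infty\}$. The strict transform
  of this curve in $M_t$ is thus cut out by an invariant section of
  $\sO_{\IP^1_z}(2)(-E_A-E_B)$. It is isomorphic to $\bar A\sqcup\bar A$ and meets
  each of the two exceptional curves transversally in one point. Its preimage
  $H_t\subset U_t$ is therefore a Cartier divisor, obtained from
  $\bar A\sqcup\bar A$ by attaching $A$ and $B$ at these two points. For $t=0$ the
  points lie on the same copy of $\bar A$, and for $t=\infty$ on different copies.
  Hence
  \[
    H_0=R\sqcup\bar A,\qquad H_\infty=R'\sqcup(\bar A\vee B),
  \]
  and \eqref{eq:swap} follows from Lemma \ref{lem:transfer}(b).
\end{proof}

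Let $L_1$ and $L_2$ be line bundles on a derived scheme $Z$. The homogeneous
coordinates $x_1,x_2,x_0$ on $\IP(L_1\oplus L_2\oplus\sO)$ are sections of
$L_1(1)$, $L_2(1)$ and $\sO(1)$. We define two elements of $\sN^*(Z)$, both
compatible with pull-back, by
\[
  G(L_1,L_2)=[\Zero(x_1x_2)]-[\Zero(x_1)]-[\Zero(x_2)],\qquad
  u(L_1,L_2)=1+c_1(L_1)\,G(L_1,L_2).
\]

\begin{prop}
  \label{prop:decomp}
  For every decomposition of $D$ we have in $\sN_*(D/S)$
  \begin{equation}
    \label{eq:decomp}
    1_D=[D_1]+[D_2]+G(L_1,L_2)\cap[D_{12}]=[D_1]+u(L_1,L_2)\cap[D_2].
  \end{equation}
\end{prop}
\begin{proof}
  Adding the two cases of Lemma \ref{lem:exchange} and cancelling
  $\langle\bar V_1\vee V_2\rangle$ gives
  \[
    \langle V\rangle=\langle V_1\rangle+\langle V_2\rangle
    +\bigl(\langle\bar V\rangle-\langle\bar V_1\rangle-\langle\bar V_2\rangle\bigr).
  \]
  The last three models map to $o$, so they yield the bundles over $D_{12}$
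  which appear in the definition of $G$. This is the first equality. The second
  holds because $D_{12}$ is the zero locus of a section of $L_1$ on $D_2$.
\end{proof}

Take $S=Z$, let $D_i$ be the zero locus of the zero section of $L_i$, and push
\eqref{eq:decomp} forward to $Z$. We obtain in $\sN^*(Z)$
\begin{equation}
  \label{eq:c1}
  c_1(L_1\otimes L_2)=c_1(L_1)+u(L_1,L_2)\,c_1(L_2).
\end{equation}

\begin{cor}[Double point relation]
  \label{cor:dp}
  Let $W$ be a projective bordism on $X$ such that $W_\infty=D_1+D_2$ is a sum of
  virtual Cartier divisors. Then we have in $\sN_*(X/S)$
  \begin{equation}
    \label{eq:dp}
    [W_0]=[D_1]+[D_2]-[\IP_{D_{12}}(\sO(D_1)\oplus\sO)].
  \end{equation}
\end{cor}
\begin{proof}
  The bundle $L_1\otimes L_2$ is trivial on $D_{12}$. Over $D_{12}$ we may
  therefore replace $x_1x_2$ by $x_1x_2-x_0^2$ in the definition of $G$. This
  section cuts out the Veronese image of $\IP(L_1\oplus\sO)$. Also
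  $\Zero(x_2)=\IP(L_1\oplus\sO)$ is isomorphic to
  $\Zero(x_1)=\IP(L_2\oplus\sO)$. So $G(L_1,L_2)=-[\IP(L_1\oplus\sO)]$ on
  $D_{12}$, and the claim follows from \eqref{eq:decomp} and
  $[W_0]=[W_\infty]$.
\end{proof}

\subsection{The formal group law}

We recall what we need from \cite{annalaBase}; a summary is given in
\cite[Section 2.3]{annalaSpivak}. Assume that $X$ and $S$ have ample line
bundles. The precobordism group $\underline{\Omega}(X\to S)$ is the group
completion of the monoid of projective cycles, modulo the relations
\eqref{eq:dp}. For $D_2=\emptyset$ these are the bordism relations, so Corollary
\ref{cor:dp} says that
\[
  \sN_*(X/S)=\underline{\Omega}(X\to S).
\]
We can thus apply \cite[Theorem 3.15]{annalaBase}. It provides a formal group law
\[
  F(x,y)=x+y+\sum_{i,j\geq1}a_{ij}x^iy^j
\]
over $\sN^*(\Spec\IZ)$ such that $c_1(L_1\otimes L_2)=F(c_1(L_1),c_1(L_2))$ on
every derived scheme with an ample line bundle. First Chern classes are nilpotent
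on such a scheme, so the sum is finite.

The cobordism group $\Omega(X\to S)$ is a further quotient of
$\underline{\Omega}(X\to S)$. For each projective cycle $D$ with a decomposition,
one imposes the first equality of \eqref{eq:decomp}, with $G(L_1,L_2)$ replaced by
the right hand side of \eqref{eq:G} below. These decomposition relations imply the
normal crossing relations of \cite{ls}, by \cite[Lemma 3.5]{annalaBase}.

\begin{lem}
  \label{lem:G}
  If $Z$ has an ample line bundle, then we have in $\sN^*(Z)$
  \begin{equation}
    \label{eq:G}
    G(L_1,L_2)=\sum_{i,j\geq1}a_{ij}\,c_1(L_1)^{i-1}c_1(L_2)^{j-1}.
  \end{equation}
\end{lem}
\begin{proof}
  Let $\delta(L_1,L_2)$ be the difference of the two sides. Comparing
  \eqref{eq:c1} with the formal group law shows that
  $c_1(L_1)c_1(L_2)\delta(L_1,L_2)=0$ for all $Z$, $L_1$ and $L_2$. Apply this to
  the bundles $L_1(1)$ and $L_2(1)$ on $P=\IP(L_1\oplus L_2\oplus\sO)$. The common
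  zero locus of $x_1$ and $x_2$ is a section $i\colon Z\to P$ along which $\sO(1)$
  is trivial. Hence $i_*\delta(L_1,L_2)=0$. Pushing forward along the smooth
  projective morphism $P\to Z$ gives $\delta(L_1,L_2)=0$.
\end{proof}

\begin{thm}
  \label{thm:naive}
  \leavevmode
  \begin{enumerate}[(a)]
    \item If $X$ and $S$ have ample line bundles, then
      $\sN_*(X/S)=\underline{\Omega}(X\to S)=\Omega(X\to S)$.
    \item If $X$ is quasi-projective over an arbitrary field $k$, then
      $\sN_*(X)=d\Omega_*^{\naive}(X)\to d\Omega_*(X)$ is an isomorphism.
  \end{enumerate}
\end{thm}
\begin{proof}
  By Proposition \ref{prop:decomp} and Lemma \ref{lem:G}, the decomposition
  relations hold in $\sN_*(X/S)$. This proves (a).

  For (b), let $\phi\colon\IL\to\sN_*(\Spec k)$ classify $F$. The map
  $\IL\otimes\sN_*\to\sN_*$ given by $a\otimes y\mapsto\phi(a)y$ commutes with
  push-forwards, pull-backs and external products. It kills the formal group law
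  relations, and by (a) it kills the normal crossing relations. It therefore
  induces a left inverse to $\sN_*\to d\Omega_*$.

  For surjectivity it suffices to show that $a\otimes1=1\otimes\phi(a)$ in
  $d\Omega_*(\Spec k)$ when $a$ is a coefficient of the universal formal group law,
  since these coefficients generate $\IL$. Let $b_{ij}$ be the difference of the two
  sides for the coefficient of $x^iy^j$. Both formal group laws compute
  $c_1(\sO(1,1))$ on $\IP^l\times\IP^m$. Subtracting and pushing forward to
  $\Spec k$ gives
  \[
    \sum_{1\leq i\leq l,\ 1\leq j\leq m}b_{ij}\,[\IP^{l-i}\times\IP^{m-j}]=0 .
  \]
  By induction on $l+m$ all $b_{lm}$ vanish.
\end{proof}

\section{Common degenerations}
\label{sect:degen}

The goal of this section is to replace an arbitrary chain by one of bounded
length. We glue the chain to a single family over a nodal curve, and so reduce the
question to one about points on that curve.

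\begin{defn}
  A \emph{degeneration} $Y\degto Z$ of cycles on $X$ is a bordism $W$ with
  $W_0\simeq Z$ whose restriction to $X\times(\IP^1\setminus0)$ is equivalent to
  $Y\times(\IP^1\setminus0)$.
\end{defn}

\subsection{Shortening a chain}

Let $r\geq2$. Let $\Gamma=\Gamma_1\cup\dots\cup\Gamma_r$ be the nodal curve over
$\IZ$ made of $r$ projective lines, with $\infty\in\Gamma_i$ glued to
$0\in\Gamma_{i+1}$. Let $p_i$ be the point $1\in\Gamma_i(\IZ)$.

\begin{lem}
  \label{lem:glue}
  Let $W^1,\dots,W^r$ be a chain on $X$. There is a proper morphism
  $\sW\to X\times\Gamma$ such that $\sW\to S\times\Gamma$ is quasi-smooth and
  $\sW\times_\Gamma\Gamma_i\simeq W^i$ for all $i$. If the chain is polarized, then
  $\sW\to X\times\Gamma$ is projective.
\end{lem}
\begin{proof}
  Let $\sW$ be the push-out of the $W^i$ along the closed immersions of their
  common fibres. Near a point over a node, $\sW\to S\times\Gamma$ is given by a map
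  of simplicial rings
  \[
    R=R_1\times_{R_0}R_2\longrightarrow A=A_1\times_{A_0}A_2 ,
  \]
  where $R_i\to R_0$ is surjective on $\pi_0$ and $A_i\otimes_{R_i}R_0\simeq A_0$
  for $i=1,2$. We use Milnor patching
  \cite[Theorem 16.2.0.2 and Proposition 16.2.3.1]{sag}: a connective $R$-module is
  the same as a pair of connective modules over $R_1$ and $R_2$ identified over
  $R_0$, and it is perfect, or a line bundle, if both members of the pair are.

  In particular $A\otimes_RR_i\simeq A_i$. Choose finitely many elements
  $y=(y_1,\dots,y_m)$ of $\pi_0A$ whose images generate each $\pi_0A_i$ as an algebra
  over $\pi_0R_i$. Then $A_i$ is a quasi-smooth quotient of $R_i[y]$, hence a perfect
  $R_i[y]$-module. By patching, $A$ is a perfect $R[y]$-module. So $A$ is Noetherian
  and of finite type over $R$.

  The $W^i$ form a finite closed cover of $\sW$, and quasi-smoothness and properness
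  can now be checked on this cover. Compatible polarizations glue to a line bundle on
  $\sW$, whose relative ampleness can be checked there as well.
\end{proof}

In the next proof we twist a line bundle by components of a special fibre, as in the
theory of limit linear series \cite{eh}.

\begin{lem}
  \label{lem:points}
  Over the base $\Spec\IZ$ there is a projective cycle $K\to\Gamma$ of dimension
  zero with a projective degeneration $p_j\degto K$ for every $j$.
\end{lem}
\begin{proof}
  Let $\tilde\Gamma\to\Gamma$ be the chain obtained by inserting a projective line,
  which we call a bridge, at every node. Let $v_i$ be the number of nodes of $\Gamma$
  on $\Gamma_i$. A line bundle on $\tilde\Gamma$ is determined by its degrees on the
  components. Let $\Lambda$ have degree $1$ on each bridge and degree $1-v_i$ on
  $\Gamma_i$. We define $K$ to be the zero locus of the zero section of $\Lambda$.

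  Fix $j$ and put $d_i=|i-j|$. Of the two components of $\Gamma$ through a node, call
  the one with the smaller $d_i$ the inner component. Let $M_i$ be the blow-up of
  $\Gamma_i\times\IP^1$ in the points $(\xi,0)$, where $\xi$ runs through the nodes
  whose inner component is $\Gamma_i$. The exceptional divisor $E_i$ has $v_i-1$
  components if $i\neq j$, and $v_j$ components if $i=j$. Glue the $M_i$ along the
  strict transforms of the sections $\{\xi\}\times\IP^1$, for all nodes $\xi$. We
  obtain a family of nodal curves $\Sigma\to\IP^1$ with a proper morphism to
  $\Gamma\times\IP^1$. This morphism is an isomorphism over $\IP^1\setminus0$, and its
  fibre over $0$ is $\tilde\Gamma\to\Gamma$.

  Let $\Phi_i=\{t=0\}$ be the whole fibre of $M_i$ over $0$. On $M_i$ take the divisor
  \[
    (r-d_i)\Phi_i-E_i ,
  \]
  and add $p_j\times\IP^1$ to it if $i=j$. Consider a node with inner component
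  $\Gamma_i$. Near the corresponding section, the divisors on both branches have the
  equation $t^{r-d_i-1}$. They therefore glue to a Cartier divisor $H$ on $\Sigma$.

  The multiplicity of $H$ along any component of $\tilde\Gamma$ is one of the numbers
  $r-d_l\geq1$. So $H$ is effective, and its equation restricts to zero on the reduced
  fibre $\tilde\Gamma$. The degree of $\sO(H)$ is $1$ on each bridge. It is $-(v_i-1)$
  on $\Gamma_i$ for $i\neq j$, and $1-v_j$ on $\Gamma_j$. Hence
  $\sO(H)|_{\tilde\Gamma}\cong\Lambda$, and the derived fibre of $H$ over $0$ is $K$.
  Over $\IP^1\setminus0$ we have $H=p_j\times(\IP^1\setminus0)$.

  Finally, $H$ is quasi-smooth over $\IZ$, being a divisor in $\Sigma$. It is
  projective over $\Gamma\times\IP^1$, since $\sO(H)$ is positive on the bridges.
\end{proof}

\begin{thm}
  \label{thm:two}
  Any finitely many cycles with the same class in $\Nprop_n(X/S)$ have a common
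  degeneration. If two polarized cycles are joined by a polarized chain, they have a
  common degeneration through projective bordisms.
\end{thm}
\begin{proof}
  Choose one chain which passes through all the given cycles. For each of these cycles
  $Y$, insert the constant bordism $Y\times\IP^1$ into the chain. Let $\sW$ be as in
  Lemma \ref{lem:glue}, and put $Z=\sW\times_\Gamma K$. Each $Y$ is of the form
  $\sW\times_\Gamma p_j$. Let $H$ be the degeneration $p_j\degto K$. Then
  $\sW\times_\Gamma H$ is proper over $X\times\IP^1$. It is quasi-smooth over
  $S\times H$, and hence over $S$. So it is a degeneration $Y\degto Z$. It is
  projective if the chain is polarized.
\end{proof}

A chain of projective bordisms cannot always be polarized. Using inverses, however, all
changes of polarization can be made at the same place.

\begin{thm}
  \label{thm:four}
  Two projective cycles $Y$ and $Y'$ have the same class in $\sN_n(X/S)$ if and only
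  if there are projective degenerations
  \[
    Y\degto Z\degfrom Y''\degto Z'\degfrom Y' .
  \]
\end{thm}
\begin{proof}
  The condition is clearly sufficient. Conversely, let $W^1,\dots,W^r$ be a chain of
  projective bordisms from $Y$ to $Y'$, and polarize each $W^i$ arbitrarily. This
  polarizes $Y$ and $Y'$. The disjoint union of the $r-1$ intermediate cycles receives
  one polarization from $W^2,\dots,W^r$ and another from $W^1,\dots,W^{r-1}$. Call the
  resulting polarized cycles $I$ and $J$. Then $\bigsqcup_iW^i$ is a polarized bordism
  from $Y\sqcup I$ to $Y'\sqcup J$. Writing $\approx$ for being joined by a polarized
  chain, Proposition \ref{prop:inverse} gives
  \[
    Y\approx Y\sqcup I\sqcup I^-\approx Y'\sqcup J\sqcup I^-,\qquad
    Y'\approx Y'\sqcup I\sqcup I^- .
  \]
  The two right hand sides have the same underlying cycle $Y''$. Now apply Theorem
  \ref{thm:two} twice.
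\end{proof}

\subsection{Optimality}

In this subsection $X=S=\Spec k$ for an arbitrary field $k$. The structure sheaf of a
cycle is then bounded, so Euler characteristics of line bundles are defined. By base
change, a line bundle on a bordism has the same Euler characteristic on both ends.

\begin{lem}
  \label{lem:limit}
  Let $W$ be a bordism from $Z$ to a smooth scheme $Y$. There is a closed subscheme
  $Z^\circ\subset t_0(Z)$, empty if and only if $Y$ is, such that
  $\chi(Z,L)=\chi(Z^\circ,L)$ for every line bundle $L$ on $Z$.
\end{lem}
\begin{proof}
  The morphism $W\to\IP^1$ is smooth along $Y$. By properness it is smooth over an open
  neighbourhood $U$ of $\infty$. Let $W^\circ$ be the schematic closure of $W_U$ in
  $t_0(W)$. It is flat and proper over $\IP^1$, so its fibre $Z^\circ$ over $0$ is
  empty if and only if $Y$ is.

  The fibre of $\sO_W\to\sO_{W^\circ}$ is bounded and coherent, and it vanishes over
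  $U$. Near $t=0$ it is thus an iterated extension of shifts of discrete coherent
  sheaves $\sF$ with $t\sF=0$. The derived restriction of such an $\sF$ to $Z$ has
  $\pi_0\cong\pi_1\cong\sF$ and no other homotopy sheaves. Hence
  $\chi(Z,\sF|_Z\otimes L)=0$, and the claim follows.
\end{proof}

\begin{prop}
  \label{prop:sharp}
  Let $C$ be a smooth plane cubic and $n\geq1$. Then $Y=C\times\IP^{n-1}$ has class zero
  in $\sN_n(\Spec k)$. It is not joined to $\emptyset$ by one bordism, nor by a chain of
  three projective bordisms.
\end{prop}
\begin{proof}
  The cubic is bordant to a triangle of lines. By \eqref{eq:decomp} and the equality
  $G(\sO,\sO)=-[\IP^1]$, the union of two of the lines has class $[\IP^1]$, and the
  triangle has class $[\IP^1]+[\IP^1]-2[\IP^1]=0$. So $[Y]=0$.

  Lemma \ref{lem:limit} excludes a bordism from $\emptyset$ to $Y$. Suppose that
  $Y,Z,Z',\emptyset$ are the consecutive ends of three projective bordisms, and let $L$
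  be ample on the middle one. Then $\chi(Z,L^m)=\chi(Z',L^m)$ for all $m$. By Lemma
  \ref{lem:limit} the left hand side is the Hilbert polynomial of a non-empty scheme and
  the right hand side is zero, a contradiction.
\end{proof}

\begin{rem}
  \label{rem:nonembed}
  Let $C\degto Z\degfrom\emptyset$ be a common degeneration, and let $W$ be the total
  space of the first arrow. By Lemma \ref{lem:limit}, every line bundle on $Z$ has Euler
  characteristic zero. So every line bundle on $W$ has degree zero on $C$. It follows
  that $W$ embeds in no smooth scheme, since there the complement of an affine open set
  meeting $C$ would be a divisor of positive degree on $C$. Such derived schemes
  therefore cannot be avoided in Theorem \ref{thm:two}.
\end{rem}

\section{Spivak's theorem for proper cycles}
\label{sect:Spivak}

From now on $k$ has characteristic zero, $S=\Spec k$, and all derived schemes are of
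finite type over $k$. As in \cite{ls} we put $\Omega_*(X)=\Omega_*(t_0(X))$. It remains
to identify this group with $\Nprop_*(X)$. We first treat cycles with quasi-projective
source, and then reduce the general case to this one by blowing up.

\subsection{Quasi-projective cycles}

Define $\Nqp_*(X)$ like $\sN_*(X)$, using only cycles and bordisms which are
quasi-projective over $k$. It is a group by Proposition \ref{prop:inverse}. It has proper
push-forwards and an action of $\sN^*(X)$. There is an evident map
\[
  q\colon\Nqp_*(X)\longrightarrow\sN_*(X),
\]
which is the identity if $X$ is quasi-projective.

\begin{prop}
  \label{prop:qp}
  For every $X$, the assignment $[Y\to X]\mapsto[Y\to X]$ defines an isomorphism
  $\vartheta_X\colon\Omega_*(X)\to\Nqp_*(X)$.
\end{prop}
\begin{proof}
  By \cite[Theorem 1]{lp}, $\Omega_*(X)$ is generated by the smooth quasi-projective
  cycles, subject to those relations \eqref{eq:dp} in which $W$ is quasi-projective and
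  $W$, $W_0$, $D_1$, $D_2$ and $D_{12}$ are smooth. By Corollary \ref{cor:dp} such a
  relation already holds in $\sN_*(W)=\Nqp_*(W)$. So $\vartheta_X$ is well defined, and
  it commutes with proper push-forward. If $X$ is quasi-projective, it is an isomorphism
  by \eqref{eq:LS} and Theorem \ref{thm:naive}(b).

  In general, send a quasi-projective cycle $f\colon Y\to X$ to
  $f_*\vartheta_Y^{-1}(1_Y)$. This respects a quasi-projective bordism $W$, because
  $[W_0]=[W_\infty]$ holds in $\Nqp_*(W)\cong\Omega_*(W)$. The resulting map is inverse
  to $\vartheta_X$.
\end{proof}

In particular, a push-forward in $\Nqp_*$ depends only on the truncation of the morphism.

\subsection{Blow-ups in smooth centres}

For a closed immersion $C\to Y$, let $\Bl_CY$ be the functor of virtual Cartier divisors
lying over $C$. A point of it with values in $U$ consists of a morphism $U\to Y$, a
virtual Cartier divisor $E\to U$, and a lift of $E\to Y$ to $C$. These data are subject to
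two conditions: the resulting square is Cartesian on truncations, and
$L_{C/Y}[-1]|_E\to L_{E/U}[-1]$ is surjective on $\pi_0$. The universal $E$ is the
exceptional divisor.

If $C$ and $Y$ are smooth, this functor is represented by the usual blow-up
\cite[Theorem 4.1.5]{kr}. General centres are treated in \cite{hekking, hkr}. We only need
the following description, a version of which appears in \cite{zhao}.

\begin{lem}
  \label{lem:zero}
  Let $Y=\Zero(s)$ for a section $s$ of a vector bundle $\sF$ on a derived scheme $A$, and
  let $C\to Y$ be a closed immersion. Assume that $\Bl_CA$ is a derived scheme, with
  exceptional divisor $E=\Zero(e)$. Then $s=s'\otimes e$ on $\Bl_CA$ for a section $s'$ of
  $\sF(-E)$, and $\Bl_CY=\Zero(s')$. The exceptional divisor of $\Bl_CY$ is the
  restriction of $E$.
\end{lem}
\begin{proof}
  The morphism $t_0(Y)\to t_0(A)$ is a monomorphism, and $L_{C/A}[-1]\to L_{C/Y}[-1]$ is
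  surjective on $\pi_0$. So the two conditions above hold over $Y$ if and only if they
  hold over $A$. A point of $\Bl_CY$ is thus a point $U\to\Bl_CA$ together with a lift of
  $U\to A$ to $Y$ which extends the given lift $E_U\to C\to Y$.

  Lifts to $Y$ are null-homotopies of $s$. The section $s$ and its given null-homotopy on
  $E$ define a section $s'$ of the fibre $\sF(-E)$ of $\sF\to\sF|_E$. An extension of this
  null-homotopy from $E_U$ to $U$ is the same as a null-homotopy of $s'$ on $U$.
\end{proof}

Let $Y$ be quasi-smooth and $C\subset t_0(Y)$ a smooth closed subscheme. Locally Lemma
\ref{lem:zero} applies with $A$ smooth. It shows that $\Bl_CY$ is a quasi-smooth derived
scheme of the same virtual dimension as $Y$. The morphism $\Bl_CY\to Y$ is an equivalence
away from $C$, and it is projective, with relatively ample bundle $\sO(-E)$. Moreover,
suppose that $Y$ is closed in a smooth scheme $A$ and that $I$ is the ideal of $t_0(Y)$.
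Then $\Bl_CY$ is closed in $\Bl_CA$, and its truncation has the ideal $I\cdot\sO(E)$.

Let $p\colon P\to C$ be the exceptional divisor of $\Bl_{C\times0}(Y\times\IP^1)$, and let
$N=\sO(P)|_P$. We put
\[
  \epsilon(C,Y)=p_*\bigl(u(N^{-1},N)\cap1_P\bigr)\in\sN_*(C).
\]
The following formula is obtained by deformation to the normal cone, as it is for smooth
$Y$ in \cite{lp}.

\begin{lem}
  \label{lem:blowup}
  We have $1_Y=[\Bl_CY]+\epsilon(C,Y)$ in $\sN_*(Y)$.
\end{lem}
\begin{proof}
  The blow-up $\Bl_{C\times0}(Y\times\IP^1)$ is a projective bordism on $Y$ with fibre $Y$
  over $\infty$. Apply Lemma \ref{lem:zero} to the divisor $Y\times0$ in $Y\times\IP^1$.
  It shows that the fibre over $0$ is $\Bl_CY+P$, and that the line bundle of the first
  summand restricts to $N^{-1}$ on $P$. Now use \eqref{eq:decomp}.
\end{proof}

\begin{defn}
  A \emph{resolution} of a quasi-smooth derived scheme $Y$ is a sequence
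  $Y=Y_0,Y_1,\dots,Y_m=\emptyset$ in which $Y_{i+1}=\Bl_{C_i}Y_i$ for a smooth closed
  subscheme $C_i\subset t_0(Y_i)$.
\end{defn}

Zhao \cite{zhao} observed that Hironaka's principalization theorem desingularizes $Y$ by
such blow-ups, provided that $Y$ embeds in a smooth variety. In view of Remark
\ref{rem:nonembed} we have to do without the embedding, so we use the functorial form of
that theorem \cite[Theorem 3.69 and 3.71]{kollar}.

Its statement is as follows. Let $A$ be smooth and equidimensional, and let $I$ be an ideal
which is non-zero on every component. The theorem assigns to $(A_0,I_0)=(A,I)$ a sequence of
blow-ups $A_{i+1}=\Bl_{C_i}A_i$ in smooth centres $C_i$ on which $I_i$ vanishes. Here
$I_{i+1}=I_i\cdot\sO(E_{i+1})$, where $E_{i+1}$ is the new exceptional divisor, and the last
ideal is the unit ideal. The sequence commutes with pull-back along smooth surjections. Its
centres are unchanged if $A$ is embedded as a closed subscheme of a larger smooth scheme,
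and $I$ is replaced by the ideal defining the same subscheme there.

\begin{prop}
  \label{prop:res}
  Every quasi-smooth derived scheme $Y$ has a resolution.
\end{prop}
\begin{proof}
  Assume first that $Y$ is affine, and choose a closed immersion $a\colon Y\to\IA^l$ with
  nowhere dense image. Apply the theorem to the ideal $I$ of $t_0(Y)$. By the discussion
  after Lemma \ref{lem:zero}, we inductively obtain closed immersions $Y_i\to A_i$ such that
  $t_0(Y_i)$ has the ideal $I_i$. This is a resolution $\sigma(Y)$.

  If $b$ is a second embedding, then $b\simeq g\circ a$ for a polynomial map $g$. So $(a,b)$
  is the composition of $a$ with the graph of $g$, and it gives the same resolution as $a$.
  By symmetry it gives the same resolution as $b$. Thus $\sigma(Y)$ is independent of $a$,
  and it can be computed from any nowhere dense closed immersion into a smooth
  equidimensional affine scheme.

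  Let $Y'\to Y$ be the disjoint union of a finite affine open cover. We claim that
  $\sigma(Y')$ is the pull-back of $\sigma(Y)$. If the cover consists of principal open sets,
  it is induced by such a cover of $\IA^l$, and the claim is the compatibility with smooth
  surjections. In general it can be checked on a refinement by open sets which are principal
  both in $Y$ and in a member of the cover.

  Now let $Y$ be arbitrary, with a cover $Y'\to Y$ as above. Since $Y$ is separated,
  $Y'\times_YY'$ is affine. By the claim, the two pull-backs of $\sigma(Y')$ to it agree. So
  the centres of $\sigma(Y')$ descend, one after the other, to a resolution of $Y$.
\end{proof}

The first half of the next proof follows \cite{gk}.

\begin{lem}
  \label{lem:smooth}
  If $C$ is smooth, then $q\colon\Nqp_*(C)\to\sN_*(C)$ is an isomorphism.
\end{lem}
\begin{proof}
  We may assume that $C$ is connected, and we use induction on its dimension. By Chow's lemma
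  \cite[Corollaire 5.7.14]{rg}, the classical blow-up of some non-zero ideal on $C$ is
  quasi-projective. Principalizing this ideal, we make $C$ quasi-projective by a sequence of
  blow-ups in smooth centres of smaller dimension. By Lemma \ref{lem:blowup} and the induction
  hypothesis, $1_C$ lies in the image of $q$. So there is a chain of projective bordisms on $C$
  from $C$ to a quasi-projective cycle $C'$.

  Let $Y\to C$ be a projective cycle. This morphism is quasi-smooth, as $C$ is smooth. The base
  change of the chain is therefore a chain from $Y$ to the quasi-projective cycle
  $Y\times_CC'$. Its members are projective over $Y$, so they are quasi-projective if $Y$ is.
  Hence $Y\mapsto Y\times_CC'$ defines an inverse to $q$.
\end{proof}

\subsection{The comparison}

We call $\omega\in\Nqp_*(Y)$ a \emph{lift} of $Y$ if $q(\omega)=1_Y$. Given a resolution
$\sigma$ of $Y$, we use Lemma \ref{lem:smooth} to define
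\[
  \nu(Y,\sigma)=\sum_i(C_i\to Y)_*\,q^{-1}\epsilon(C_i,Y_i)\in\Nqp_*(Y).
\]
This is a lift by Lemma \ref{lem:blowup}. In particular every quasi-smooth $Y$ has a lift.

The following proposition will give both the independence of $\sigma$ and the bordism
invariance of $\nu$. For a virtual Cartier divisor $D$ on $W$, we write
$\omega\mapsto D\cdot\omega$ for the map $\Nqp_*(W)\to\Nqp_{*-1}(D)$ given by base change.

\begin{prop}
  \label{prop:extend}
  Let $D$ be a virtual Cartier divisor on a quasi-smooth derived scheme $W$, and let $\sigma$ be
  a resolution of $D$. Then $W$ has a lift $\omega$ with $D\cdot\omega=\nu(D,\sigma)$.
\end{prop}
\begin{proof}
  We use induction on the length of $\sigma$. If $D=\emptyset$, any lift will do. Otherwise let
  $C$ be the first centre, and let $\sigma'$ be the remaining resolution of $D'=\Bl_CD$. Let
  $W'=\Bl_CW$, with exceptional divisor $E$, and put $L=\sO(D)$. By Lemma \ref{lem:zero}, the
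  pull-back of $D$ to $W'$ is $D'+E$. By induction $W'$ has a lift $\omega'$ with
  $D'\cdot\omega'=\nu(D',\sigma')$. By Lemma \ref{lem:blowup},
  \[
    \omega=(W'\to W)_*\,\omega'+(C\to W)_*\,q^{-1}\epsilon(C,W)
  \]
  is a lift of $W$.

  To intersect the first summand with $D$, apply \eqref{eq:decomp} to the pull-back of $D'+E$ to
  a quasi-projective cycle representing $\omega'$. On the second summand, intersection with $D$
  is the action of $c_1(L)$. We obtain in $\Nqp_*(D)$
  \[
    D\cdot\omega=(D'\to D)_*\,\nu(D',\sigma')+(C\to D)_*\,\beta ,
  \]
  where $\beta\in\Nqp_*(C)$ is given by
  \[
    \beta=(E\to C)_*\bigl(u(L(-E),\sO(E))\cap(E\cdot\omega')\bigr)
          +c_1(L)\cap q^{-1}\epsilon(C,W).
  \]
  By Lemma \ref{lem:smooth} it suffices to show that $q(\beta)=\epsilon(C,D)$.

  Let $p\colon P\to C$ and $N$ be as in the definition of $\epsilon(C,W)$. In $\sN^*(P)$ put
  \[
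    a=u(N^{-1},N),\qquad b=u(L\otimes N^{-1},N).
  \]
  We apply Lemma \ref{lem:zero} to the divisors $W\times0$ and $D\times\IP^1$ in $W\times\IP^1$.
  The first shows that $E$ is the zero locus on $P$ of a section of $N^{-1}$, and that
  $\sO(E)|_E=N|_E$. The second shows that the exceptional divisor of
  $\Bl_{C\times0}(D\times\IP^1)$ is the zero locus on $P$ of a section of $L\otimes N^{-1}$, and
  that its normal bundle in that blow-up is the restriction of $N$. Since
  $q(E\cdot\omega')=1_E$, we find
  \begin{align*}
    q(\beta)&=p_*\bigl((b\,c_1(N^{-1})+a\,c_1(L))\cap1_P\bigr),\\
    \epsilon(C,D)&=p_*\bigl(a\,c_1(L\otimes N^{-1})\cap1_P\bigr).
  \end{align*}
  By \eqref{eq:c1} we have $c_1(N^{-1})=-a\,c_1(N)$ and
  $c_1(L)=c_1(L\otimes N^{-1})+b\,c_1(N)$. Substituting these into the first line gives the
  second.
\end{proof}

We can now prove the main theorem.

\begin{thm}
  \label{thm:main}
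  Let $X$ be a separated derived scheme of finite type over a field of characteristic zero. Then
  the maps
  \[
    \Omega_n(X)\longrightarrow\sN_n(X)\longrightarrow\Nprop_n(X)
  \]
  given by $[Y\to X]\mapsto[Y\to X]$ are isomorphisms for all $n\in\IZ$. Every element is the
  class of a single cycle, and two cycles of dimension $n$ have the same class if and only if
  they have a common degeneration.
\end{thm}
\begin{proof}
  Let $W$ be any bordism on $X$, and let $\sigma_0$ and $\sigma_\infty$ be resolutions of $W_0$
  and $W_\infty$. Performing one after the other gives a resolution of the divisor
  $W_0\sqcup W_\infty$. By Proposition \ref{prop:extend} there is a lift $\omega$ of $W$ with
  \[
    W_0\cdot\omega=\nu(W_0,\sigma_0),\qquad W_\infty\cdot\omega=\nu(W_\infty,\sigma_\infty).
  \]
  A cycle representing $\omega$ is a quasi-projective bordism on $X$. So these two classes have
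  the same image in $\Nqp_*(X)$. Taking $W=Y\times\IP^1$, we see that the image of
  $\nu(Y,\sigma)$ in $\Nqp_*(X)$ does not depend on $\sigma$. Taking $W$ arbitrary, we obtain a
  homomorphism
  \[
    \nu\colon\Nprop_*(X)\longrightarrow\Nqp_*(X).
  \]
  If $Y$ is quasi-projective, its only lift is $1_Y$. So $\nu$ is a left inverse to the
  composition $\Nqp_*(X)\to\sN_*(X)\to\Nprop_*(X)$. Since every cycle has a lift, $\Nqp_*(X)$
  surjects onto both $\sN_*(X)$ and $\Nprop_*(X)$. Hence both maps are bijective, and the first
  assertion follows from Proposition \ref{prop:qp}.

  The elements of $\Nprop_n(X)$ are classes of single cycles by definition. Cycles with a common
  degeneration have the same class, and the converse is Theorem \ref{thm:two}.
\end{proof}

\begin{cor}
  Two smooth projective varieties of dimension $n$ over a field of characteristic zero have the
  same Chern numbers if and only if they have a common degeneration to a proper quasi-smooth
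  derived scheme. In this case they are also joined by four projective degenerations.
\end{cor}
\begin{proof}
  By \cite[Section 4.3]{lm} we have $\Omega_*(\Spec k)\cong\IL$, and Chern numbers define an
  injective homomorphism on this ring. Now apply Theorems \ref{thm:main} and \ref{thm:four}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{annalaPre}
T.~Annala, \emph{Precobordism and cobordism}, Algebra Number Theory \textbf{15} (2021);
arXiv:2006.11723.

\bibitem{annalaBase}
T.~Annala, \emph{Base independent algebraic cobordism}, J. Pure Appl. Algebra \textbf{226}
(2022); arXiv:2012.08814.

\bibitem{annalaSpivak}
T.~Annala, \emph{Algebraic Spivak's theorem and applications}, Geom. Topol. \textbf{27} (2023);
arXiv:2101.04162.

\bibitem{ay}
T.~Annala and S.~Yokura, \emph{Bivariant algebraic cobordism with bundles}, Algebr. Geom.
\textbf{10} (2023); arXiv:1911.12484.

\bibitem{buchanan}
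J.~Buchanan, \emph{Algebraic cobordism and the Lazard ring}, in: Report on the first Jane Street
Math+AI Workshop, arXiv:2612.50916.

\bibitem{eh}
D.~Eisenbud and J.~Harris, \emph{Limit linear series: basic theory}, Invent. Math. \textbf{85}
(1986), 337--371.

\bibitem{gk}
J.~L. Gonz\'alez and K.~Karu, \emph{Projectivity in algebraic cobordism}, Canad. J. Math.
\textbf{67} (2015); arXiv:1303.7242.

\bibitem{hekking}
J.~Hekking, \emph{Graded algebras, projective spectra and blow-ups in derived algebraic
geometry}, arXiv:2106.01270.

\bibitem{hkr}
J.~Hekking, A.~A. Khan and D.~Rydh, \emph{Deformation to the normal bundle and blow-ups via
derived Weil restrictions}, arXiv:2511.19412.

\bibitem{kr}
A.~A. Khan and D.~Rydh, \emph{Virtual Cartier divisors and blow-ups}, arXiv:1802.05702.

\bibitem{kollar}
J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Stud. 166, Princeton
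University Press, 2007.

\bibitem{lm}
M.~Levine and F.~Morel, \emph{Algebraic cobordism}, Springer Monographs in Mathematics, Springer,
2007.

\bibitem{lp}
M.~Levine and R.~Pandharipande, \emph{Algebraic cobordism revisited}, Invent. Math. \textbf{176}
(2009), 63--130.

\bibitem{ls}
P.~E. Lowrey and T.~Sch\"urg, \emph{Derived algebraic cobordism}, J. Inst. Math. Jussieu
\textbf{15} (2016), 407--443; arXiv:1211.7023.

\bibitem{sag}
J.~Lurie, \emph{Spectral algebraic geometry}, book manuscript, 2018.

\bibitem{quillen}
D.~Quillen, \emph{Elementary proofs of some results of cobordism theory using Steenrod
operations}, Adv. Math. \textbf{7} (1971), 29--56.

\bibitem{rg}
M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math.
\textbf{13} (1971), 1--89.

\bibitem{spivak}
D.~I. Spivak, \emph{Derived smooth manifolds}, Duke Math. J. \textbf{153} (2010), 55--128.

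\bibitem{zhao}
Y.~Zhao, \emph{A generalized vanishing theorem for blow-ups of quasi-smooth stacks},
arXiv:2306.09672.

\end{thebibliography}

\end{document}
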